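\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathcal E}
\newcommand\II{\mathcal I}
\newcommand\JJ{\mathcal J}
\newcommand\GG{\mathcal G}
\newcommand\NN{\mathcal N}
\newcommand\FF{\mathcal F}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\OO{\mathcal O}
\newcommand\p{\mathfrak p}
\newcommand\ba{\overline}
\newcommand\La{{\textstyle\bigwedge}}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Sym{Sym}
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}{Example}[section]

\title[Orbit reduction by pseudogroups]{Orbit Reduction of Exterior
Differential Systems by Pseudogroups, and its Commutation with Prolongation}
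\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Itskov proved that the orbit reduction of an exterior differential system
by a Lie group commutes with prolongation from some order on, and expected
the same for analytic infinite-dimensional groups. It is shown that this
is false, and a necessary and sufficient condition for commutation is
given for all pseudogroups acting regularly and transversally.

On unconstrained jet spaces the condition says that the symbol sheaf of
the differential invariants is locally free. It always holds for curves
and surfaces. For $k$-dimensional submanifolds it fails whenever the orbit
dimensions in order $r$ are unbounded and $O(r^{k-2})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
This paper determines when the reduction of an exterior differential system
by a pseudogroup of symmetries commutes with prolongation.

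Let $\EE=(M,\II)$ be an exterior differential system (EDS) \cite{BCG} with
prolongations $\EE^{(r)}$, and let a group of symmetries act on it. The
reduced system $\ba{\EE^{(r)}}$ lives on the orbit space. Its ideal
consists of all forms whose pullbacks lie in the prolonged ideal. For a
finite-dimensional Lie group that eventually acts freely, Itskov
\cite[Theorem 1]{It} proved that
\begin{equation}\label{commute}
\bigl(\ba{\EE^{(r)}}\bigr)^{(1)}=\ba{\EE^{(r+1)}}
\end{equation}
for all large $r$. So the reduced systems are eventually the prolongations
of a single PDE system. He also stated the belief that his results persist
for real-analytic actions of infinite-dimensional groups.

We show that \eqref{commute} fails at every order already for the
pseudogroup $u\mapsto u+f(x_3)$ acting on functions $u(x_1,x_2,x_3)$. We
then find exactly when it holds. For large $r$ the two sides always have
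the same manifold and the same forms of degree at most two. They agree in
all degrees if and only if a condition on two coherent sheaves holds, and
this condition does not involve $r$ (Theorem \ref{main}). No freeness,
transitivity, algebraicity or analyticity is assumed. The condition takes
a simple form for unconstrained jet spaces and for all systems in two
independent variables (Theorem \ref{explicit}). For Lie groups and for jet
spaces we also give an explicit order (Theorem \ref{order}). The last
section shows that the description of the moduli space of solutions
\cite[Theorem 2]{It} does not extend to all analytic pseudogroups either.

The closest later results are the finiteness theorems for differential
invariants and their syzygies. Following Kumpera \cite{Ku}, they were
proved by Olver and Pohjanpelto \cite{OP} for free actions, and by
Kruglikov and Lychagin \cite{KL} for transitive algebraic actions on
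differential equations. Part (a) of Theorem \ref{main} is a variant of
these theorems and uses their main idea, the Noetherian property of symbol
modules. They do not determine the reduced ideal. That ideal was studied
for Lie groups by Anderson and Fels \cite{AF}. Methods for constructing
solutions by pseudogroup reduction are developed in \cite{Po,TV}. As far
as we know, the equality of ideals in \eqref{commute} has not been decided
for infinite-dimensional groups.

The difficulty is that the degrees of the forms to be compared grow with
$r$, so Hilbert's basis theorem is not enough. We use Higman's lemma
instead, in the way introduced by Cohen \cite{Co} for polynomial rings in
infinitely many variables.

\section{Reduction by a pseudogroup}
\subsection{Preliminaries: prolongations and orbit maps.}
We work in the smooth category. Let $\EE^{(r)}=(M_r,\II^{(r)})$,
$M_r\subset J^r_kM$, be the $k$-dimensional prolongations of $\EE$, with
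$M_0=M$. We assume that all $\pi:M_{r+1}\to M_r$ are surjective
submersions of manifolds; $M_1$ may be an open part of the space of
integral elements. A point $a\in M_{r+1}$ is an integral $k$-plane
$L(a)\subset TM_r$. For $r\ge1$ it is subject to the usual independence
condition $L(a)\cap\ker d\pi=0$. The projections of a point
$z\in M_\infty$ are denoted by $z_r$.

Let $\GG$ be a pseudogroup of symmetries of $\EE$ preserving $M_1$. Let
$D_r\subset TM_r$ be spanned by the prolongations of the local vector
fields whose flows lie in $\GG$. Then $D_{r+1}$ projects onto $D_r$. Also
$D_r$ is $\GG$-invariant, hence integrable where its rank is constant. Its
local first integrals are called \emph{invariants of order $r$}.

\medskip\noindent{\bf The Main Assumptions.}
We are given $t\ge0$ and an open set $U\subset M_{t+1}$, with image
$U_t\subset M_t$ and preimages $U_r\subset M_r$ for $t<r\le\infty$, such
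that:
\begin{itemize}
\item[\bf 1.] $D_r$ has constant rank on $U_r$ for each finite $r\ge t$;
\item[\bf 2.] $L(a)\cap D_t=0$ for all $a\in U$.
\end{itemize}

These assumptions give \eqref{commute} its meaning. The first provides
local orbit spaces, and the second makes $k$-planes project to $k$-planes.
In the setting of \cite{It} they hold with $t=\max(r_s,r_{\rm cf})$, where
$r_s$ is the order of freeness and $r_{\rm cf}$ is the order of $k$
horizontally independent invariants. For transitive algebraic actions the
first holds on a Zariski open set \cite[Theorem 1]{KL}.

\begin{dfn}
An \emph{orbit map} on an open set $V\subset U_r$ is a surjective
submersion $\p:V\to\bar V$ with $\ker d\p=D_r$ and the following property:
if $\p(a)=\p(b)$, then some $g\in\GG$ satisfies $ga=b$ and $\p\circ g=\p$
near $a$.
\end{dfn}

Foliation charts of $D_r$ give orbit maps. So does the projection onto a
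smooth orbit space, if the orbits have tangent spaces $D_r$. As in
\cite{It}, the \emph{reduced ideal} is defined pointwise by
$$\ba{\II^{(r)}}_{\p(a)}=(\p_a^*)^{-1}\II^{(r)}_a .$$
The prolongation of the reduced system is the set $\bar V^{(1)}$ of its
integral $k$-planes that meet $d\p(\ker d\pi)$ trivially, with the contact
ideal $(\ba{\II^{(r)}})^{(1)}$.

\subsection{The commutation theorem.}
Fix $z\in U_\infty$, and put $H=L(z_1)$ and $S=\Sym H$. The \emph{symbol
module} $F=\bigoplus F_r$ is the graded quotient of $S\otimes F_0$ given by
$$F_0^*=T_{z_0}M/H,\qquad
F_r^*=\ker(T_{z_r}M_r\to T_{z_{r-1}}M_{r-1})\subset \Sym^rH^*\otimes F_0^* .$$
For $r>t$ let $N_r\subset F_r$ be the annihilator of $F_r^*\cap D_r$, that
is, the space of symbols of the invariants of order $r$. Put $N_r=0$ for
$r\le t$. Then $N$ is a submodule of $F$ (Lemma \ref{submodule}).

Let $\PP$ be the space of complex lines in $H^*\otimes\C$, and let
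$\NN\subset\FF$ be the coherent sheaves on $\PP$ defined by $N\subset F$.
On the product $\PP^{\times n}$ let $\CC$ be the cokernel of the
tautological map $\bigoplus_{j=1}^n\OO_j(-1)\to H^*\otimes\OO$. Its fibre
at $(\xi_1,\dots,\xi_n)$ is $H^*_\C/\langle\xi_1,\dots,\xi_n\rangle$.

\begin{dfn}
The point $z$ is \emph{skew-pure} if, for every $n\ge1$, the map
\begin{equation}\label{pure}
\La\CC\otimes\NN^{\boxtimes n}\longrightarrow
\La\CC\otimes\FF^{\boxtimes n}
\end{equation}
is injective on skew sections. These are the sections over
$\mathfrak S_n$-invariant Zariski open sets on which the symmetric group
$\mathfrak S_n$ acts by the sign character.
\end{dfn}

\begin{maintheorem}\label{main}
Under the main assumptions there is an integer $r_o$, depending only on
$k$, $t$ and the sequences $\dim M_r$, $\rank D_r$, with the following
property. Let $r\ge r_o$ and let $\p:V\to\bar V$ be an orbit map on
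$V\subset U_r$.
\begin{itemize}
\item[(a)] The map $\p'(a)=d\p(L(a))$ is an orbit map from $\pi^{-1}(V)$
onto $\bar V^{(1)}$. We have
$(\ba{\II^{(r)}})^{(1)}\subset\ba{\II^{(r+1)}}$, with equality in degrees
at most two.
\item[(b)] Let $z\in U_\infty$ lie over $V$. The two ideals coincide at
$\p'(z_{r+1})$ if and only if $z$ is skew-pure.
\end{itemize}
\end{maintheorem}

So \eqref{commute} holds over $U$ either for all $r\ge r_o$ or for none.
The proof is given in sections \ref{sec-a} and \ref{sec-b}.

\subsection{Explicit forms of the criterion.}
\begin{maintheorem}\label{explicit}
Let $z\in U_\infty$.
\begin{itemize}
\item[(a)] If $\NN$ is locally free, or is locally a direct summand of
$\FF$, then $z$ is skew-pure.
\item[(b)] If $z$ is skew-pure, then $\La\NN\to\La\FF$ is injective. The
converse is true for $k\le2$ and false for $k=3$.
\item[(c)] For the unconstrained jet spaces $M_r=J^r_kM$, the point $z$ is
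skew-pure if and only if $\NN$ is locally free.
\end{itemize}
\end{maintheorem}

For a Lie group $\NN=\FF$, so (a) contains Itskov's theorem. It also covers
every action for which $\FF/\NN$ is locally free.

\begin{cor}\label{jets}
Let the main assumptions hold for $M_r=J^r_kM$. If $k\le2$, then
\eqref{commute} holds for all large $r$. If $\rank D_r$ is unbounded and
$O(r^{k-2})$, then \eqref{commute} fails at every point for all large $r$.
\end{cor}

Both statements are proved in section \ref{sec-pure}. The following two
failures can be checked by hand. In both, the pseudogroup is analytic and
abelian, and $t=0$. We write $\theta_J=du_J-\sum_iu_{Ji}\,dx_i$, and
truncate total derivatives at order $r$.

\begin{ex}\label{ex-jets}
Let $u\mapsto u+f(x_3)$ act on functions $u(x_1,x_2,x_3)$. The orbit space
of order $r\ge1$ has coordinates $x_i$ and those $u_J$ for which $J$
contains $1$ or $2$. The reduced 1-forms are spanned by the corresponding
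$\theta_J$, $|J|<r$. Let $I=(3,\dots,3)$ have length $r-1$, and put
$\alpha_i=dx_i\wedge du_{Ii}$. Then
$d\theta_I=\alpha_1+\alpha_2+\alpha_3$ and
$$2\,\alpha_1\wedge\alpha_2=d\theta_I\wedge(\alpha_1+\alpha_2-\alpha_3).$$
So $\alpha_1\wedge\alpha_2$ lies in the reduced ideal. It is nonzero on the
span of $d/dx_1$, $d/dx_2$, $\partial/\partial u_{I1}$,
$\partial/\partial u_{I2}$, while all reduced $\theta_J$ and $d\theta_J$
vanish there. Hence the reduced ideal is not generated by its 1-forms, and
it is not a prolongation.
\end{ex}

\begin{ex}\label{ex-three}
Consider functions $u,w$ of $x,y$ with $w_x=0$, under $u\mapsto u+f(y)$.
The ideal $\II^{(r)}$ contains $dy\wedge dw_{y^r}$ and
$dx\wedge du_{xy^{r-1}}+dy\wedge du_{y^r}$. So the reduced ideal contains
$dx\wedge du_{xy^{r-1}}\wedge dw_{y^r}$. This form is nonzero on the span
of $d/dx$, $\partial/\partial u_{xy^{r-1}}$, $\partial/\partial w_{y^r}$,
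on which the reduced 1-forms and their differentials vanish. Thus the
degree two in Theorem \ref{main}(a) is optimal.
\end{ex}

\subsection{The order of commutation.}
Our proof of Theorem \ref{main}(b) gives no formula for $r_o$ in general.
In two cases we have one. Let $d$ be the least integer $\ge t+2$ such that,
for all $z\in U_\infty$, all generators in the minimal free resolutions of
$N$ and $F/N$ have degree less than $d$. Equivalently, the corresponding
Spencer cohomology vanishes in total degrees $\ge d$. Such an integer
exists by Lemma \ref{betti}.

\begin{maintheorem}\label{order}
{\rm(a)} If $\rank D_r$ is the same for all $r\ge t$, then \eqref{commute}
holds for all $r\ge t+1$. This bound is sharp.

{\rm(b)} For unconstrained jet spaces, Theorem \ref{main} holds with
$r_o=d$.
\end{maintheorem}

Part (a) is elementary; compare the treatment of transverse actions in
\cite{AF}. It lowers the bound $\max(r_s,r_{\rm cf})+2$ of \cite{It} by
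one. The proof is in section \ref{sec-order}.

\section{Invariant contact forms and their symbols.}
Fix $z\in U_\infty$. The spaces $T_r^*=T^*_{z_r}M_r$ are nested by
pullback, and we identify every $L(z_{r+1})$ with $H$. Let
$C_r\subset T_r^*$ be the annihilator of $L(z_{r+1})$, and $C_{-1}=0$. Then
$C_r$ is the 1-form component of $\II^{(r+1)}$, and $F_r=C_r/C_{r-1}$. For
$r\ge1$,
\begin{equation}\label{split}
T_r^*/C_{r-1}=H^*\oplus F_r,\qquad H^*=T^*_{r-1}/C_{r-1}.
\end{equation}

Choose functions $x^1,\dots,x^k$ on $M$ whose differentials give a basis
$e^i$ of $H^*$, and let $e_i$ be the dual basis. For a function $f$ on
$M_r$ put $\theta_f=df-\sum\frac{df}{dx^i}dx^i$, and let
$\sigma_r(f)\in F_r$ be its class. The module structure of $F$ is
$e_i\sigma_r(f)=\sigma_{r+1}(df/dx^i)$.

Let $\bar T_r^*\subset T_r^*$ be the annihilator of $D_r$, and
$\bar C_r=C_r\cap\bar T_r^*$. For $r\ge t$ the space $\bar T^*_r$ consists
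of the differentials of invariants. Since $D_r$ projects onto $D_{r-1}$, we
have $\bar T_r^*\cap T^*_{r-1}=\bar T^*_{r-1}$. By assumption 2 there are
invariants $y^1,\dots,y^k$ of order $t$ whose differentials are independent
on $H$. Hence \eqref{split} restricts to
\begin{equation}\label{barsplit}
\bar T_r^*/\bar C_{r-1}=H^*\oplus N_r,\qquad
N_r=\bar C_r/\bar C_{r-1}\qquad(r>t).
\end{equation}

For an invariant $f$ of order $r\ge t$, define functions $df/dy^i$ near
$z_{r+1}$ by requiring that
$$\bar\theta_f=df-\sum_i\frac{df}{dy^i}\,dy^i$$
vanish on each $L(a)$. They are invariants of order $r+1$, because the
flows in $\GG$ preserve $f$ and $y^i$ and permute the planes $L(a)$. The
forms $\bar\theta_f$ span $\bar C_r$.

\begin{lemma}\label{submodule}
$N$ is a submodule of $F$.
\end{lemma}
\begin{proof}
Let $f$ be an invariant of order $r>t$. In the identity
$\frac{df}{dx^j}=\sum_i\frac{df}{dy^i}\frac{dy^i}{dx^j}$ the functions
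$dy^i/dx^j$ have order $t+1\le r$. So $e_j\sigma_r(f)$ is a linear
combination of the symbols $\sigma_{r+1}(df/dy^i)\in N_{r+1}$.
\end{proof}

For a graded $S$-module $B$ define $\delta b=\sum_ie^i\wedge e_ib$, and put
$$A_r(B)=\La(H^*\oplus B_r)\big/(\delta B_{r-1}),\qquad
\Delta_r=\ker\bigl(A_r(N)\to A_r(F)\bigr).$$

\begin{prop}\label{defect}
For $r\ge1$ we have $\La T_r^*/\II^{(r)}=A_r(F)$ at $z_r$. Let $r\ge t+2$,
and let $\JJ^{(r)}$ be the differential ideal generated by the 1-forms of
$\ba{\II^{(r)}}$. Then at $\p(z_r)$
$$\La\bar T_r^*/\JJ^{(r)}=A_r(N),\qquad
\ba{\II^{(r)}}/\JJ^{(r)}=\Delta_r .$$
\end{prop}
\begin{proof}
The ideal $\II^{(r)}$ is generated algebraically by its 1-forms $\theta$
and their differentials. Modulo the 1-forms, $d\theta$ depends only on the
value of $\theta$ in $C_{r-1}$. For a function $f$ on $M_{r-1}$,
$$d\theta_f=\sum_i dx^i\wedge\theta_{df/dx^i}\equiv\delta\sigma_{r-1}(f).$$
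Thus $d\theta\equiv\delta[\theta]$, where $[\theta]\in F_{r-1}$ is the
class of $\theta$. This proves the first claim.

The reduced 1-forms are spanned by the $\bar\theta_f$ with $f$ an invariant
of order $r-1$. Their values fill $\bar C_{r-1}$, and their classes fill
$N_{r-1}$. Since $\La(H^*\oplus N_r)$ embeds in $\La(H^*\oplus F_r)$, the
formula $d\bar\theta_f\equiv\delta[\bar\theta_f]$ holds modulo
$\bar C_{r-1}$. This gives the second claim. The third follows, because
$\ba{\II^{(r)}}=\II^{(r)}\cap\La\bar T_r^*$ by definition.
\end{proof}

\begin{lemma}\label{betti}
As $z$ runs over $U_\infty$, the graded Betti numbers of $N$ and $F/N$ form
only finitely many tables. These lie in a finite set determined by $k$,
$t$ and the sequences $\dim M_r$, $\rank D_r$.
\end{lemma}
\begin{proof}
The modules $F$ and $F/N$ are quotients of $S\otimes F_0$, and the listed
data determine their Hilbert functions. Among the graded quotients of a
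free module with a given Hilbert function, the quotient by the
lexicographic submodule has the largest graded Betti numbers \cite{Hu,Pa}.
This settles $F$ and $F/N$. For $N$ use the long exact sequence of $\Tor$.
\end{proof}

\section{Syzygies and the proof of Theorem \ref{main}(a).}\label{sec-a}
We prove part (a) for all $r\ge d$. Let $z\in U_\infty$ lie over $V$.

By Proposition \ref{defect}, an integral $k$-plane of $\JJ^{(r)}$ at
$\p(z_r)$ that satisfies the independence condition is the graph of a map
$\phi:H\to N_r^*$ with
$$\phi(e)(e'b)=\phi(e')(eb)\qquad(e,e'\in H,\ b\in N_{r-1}).$$
The Koszul complex
$\La^2H\otimes N_{r-1}\to H\otimes N_r\to N_{r+1}\to0$ is exact, since
$\Tor_0(N,\R)$ and $\Tor_1(N,\R)$ vanish in degree $r+1$. So these planes
are parametrized by $N_{r+1}^*$.

In the same way the fibre of $M_{r+1}$ over $z_r$ consists of the graphs of
the elements of $F_{r+1}^*\subset(H\otimes F_r)^*$. On this fibre $\p'$ is
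the restriction map $F_{r+1}^*\to N_{r+1}^*$, which is onto. Every plane
$\p'(a)$ is integral for the whole reduced ideal. Therefore $\JJ^{(r)}$ and
$\ba{\II^{(r)}}$ have the same integral $k$-planes with the independence
condition, and $\p'$ maps each fibre of $\pi$ onto a fibre of
$\bar V^{(1)}\to\bar V$.

The map $\p'$ is affine on fibres, of constant rank $\dim N_{r+1}$. Using
local sections of $\p$, we see that $\bar V^{(1)}$ is an affine bundle and
$\p'$ is a surjective submersion. The kernel of $d\p'$ contains $D_{r+1}$.
It equals $D_{r+1}$, since
$$\dim\bar V^{(1)}=\dim\bar T^*_r+\dim N_{r+1}=\dim\bar T^*_{r+1}.$$

Suppose that $\p'(a)=\p'(b)$. Choose $g\in\GG$ with $g\pi(a)=\pi(b)$ and
$\p\circ g=\p$ near $\pi(a)$. Then $\p'\circ g=\p'$ near $a$. The points
$ga$ and $b$ lie in one affine subspace of a fibre of $\pi$ on which $\p'$
is constant. Hence they lie in one leaf of $D_{r+1}$ in $\pi^{-1}(V)$. They
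are therefore joined there by finitely many flows from $\GG$, and these
preserve $\p'$. So $\p'$ is an orbit map.

The contact 1-forms of $\bar V^{(1)}$ at $\p'(z_{r+1})$ form the
annihilator of $H$ in $\bar T_r^*$, which is $\bar C_r$. Thus
$(\ba{\II^{(r)}})^{(1)}=\JJ^{(r+1)}$, and Proposition \ref{defect} gives
\begin{equation}\label{difference}
\ba{\II^{(r+1)}}\big/\bigl(\ba{\II^{(r)}}\bigr)^{(1)}=\Delta_{r+1}
\quad\text{at }\p'(z_{r+1}).
\end{equation}
An element of $\Delta_{r+1}$ of degree at most two is represented by
$\delta b$, where $b\in F_r$ and $Hb\subset N_{r+1}$. The class of $b$ in
$F/N$ is killed by $H$. Since $\Tor_k(F/N,\R)$ vanishes in degree $r+k$,
this class is zero. So $b\in N_r$, and $\delta b=0$ in $A_{r+1}(N)$. \qed

\section{A finiteness lemma and the proof of Theorem \ref{main}(b).}
\label{sec-b}
In this section and the next two all modules are complexified. This does
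not affect the vanishing of $\Delta_r$.

For a finitely generated graded $S$-module $B$ with sheaf $\BB$, let
$X^n(B)$ be the quotient of $\La H^*\otimes B^{\otimes n}$ by the span of
the elements
$$\sum_ie^i\wedge\omega\otimes b_1\otimes\dots\otimes e_ib_j\otimes\dots
\otimes b_n,\qquad 1\le j\le n .$$
It is a finitely generated $\mathbb Z^n$-graded module over
$S^{\otimes n}$, and its sheaf on $\PP^{\times n}$ is
$\La\CC\otimes\BB^{\boxtimes n}$. The part of $A_r(B)$ of degree $n$ in
$B_r$ is the skew part of $X^n(B)_{(r,\dots,r)}$, a direct summand.

We need bounds that do not depend on $n$. They come from the Gr\"obner
method of \cite{Co,HS,SS}; see \cite{DEF} for generic freeness in a similar
setting.

Let $R$ be a $\C$-algebra that is a domain. Let $P=P'\oplus P''$ be a sum
of graded free $R[e_1,\dots,e_k]$-modules with finite homogeneous bases.
Put
$$\mathbf P=\bigoplus_{n\ge1}\La H^*\otimes P^{\otimes n},$$
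with tensor powers over $R$, and define $\mathbf P'$ from $P'$ in the same
way. An element is \emph{homogeneous} if it has a fixed $n$ and a fixed
multidegree. We use two kinds of \emph{operations} on $\mathbf P$:
multiplying one of the $n$ factors by some $e_i$, and inserting a basis
element of $P$ as a new factor anywhere after the first.

\begin{lemma}\label{higman}
Let $W\subset\mathbf P$ be an $R$-submodule that is spanned by homogeneous
elements and is stable under the operations. After inverting one nonzero
$f\in R$, it is generated under the operations by finitely many homogeneous
elements, and all homogeneous components of $\mathbf P/W$ and
$\mathbf P/(W+\mathbf P')$ are free.
\end{lemma}
\begin{proof}
The module $\mathbf P$ has a basis of words
$e^I\otimes m_1\otimes\dots\otimes m_n$, where the $m_j$ are monomials of
$P$. Fix a monomial order on $P$. Order the words of the same length first
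by the number of factors from $P''$, and then lexicographically. The
operations preserve this order strictly.

Divisibility is a well-quasi-order on the monomials of $P$, by Dickson's
lemma. Higman's lemma \cite{Hi} says that finite sequences in a
well-quasi-ordered set are well-quasi-ordered by termwise domination by a
subsequence. Apply it to $(m_2,\dots,m_n)$, and take the product with the
well-quasi-ordered set of pairs $(I,m_1)$. It follows that any set of words
stable under the operations is generated by finitely many of them.

In particular this holds for the set $\Gamma$ of leading words of
homogeneous elements of $W$. Choose $w_1,\dots,w_s\in W$ whose leading
words generate $\Gamma$, and let $f$ be the product of their leading
coefficients. Over $R_f$, division by the transforms of the $w_i$ reduces
any homogeneous element to a combination of words outside $\Gamma$. No
nonzero such combination lies in $W_f$. So the $w_i$ generate $W_f$, and
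the words outside $\Gamma$ are a basis of $(\mathbf P/W)_f$.

The words of $\mathbf P'$ are smaller than all others of the same length.
Hence division does not lead out of $\mathbf P'$, and the image of
$\mathbf P'$ is spanned by a subset of this basis.
\end{proof}

\begin{lemma}\label{injective}
For each $B$ there is an integer $c$ with the following property. For all
$\ell\in H$ outside a countable union of proper subspaces, all $n$ and all
$r\ge c$, the map
$$\ell^{\otimes n}:X^n(B)_{(r,\dots,r)}\to X^n(B)_{(r+1,\dots,r+1)}$$
is injective.
\end{lemma}
\begin{proof}
Let $H_1$ denote $H$ acting on the first factor. Write $B$ as a quotient of
a free module $P$. The operations descend to $\bigoplus_nX^n(B)$ and
commute with $H_1$, so the elements killed by $H_1$ form a stable subspace.
Apply Lemma \ref{higman}, with $R=\C$, to its preimage in $\mathbf P$. We
find that this subspace is generated by finitely many homogeneous elements.
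Each operation either kills such an element or preserves its degree in the
first factor. So these degrees are less than some $c$ independent of $n$.

Let $Y^n\subset X^n(B)$ consist of the elements killed by a power of $H_1$.
A nonzero homogeneous element of $Y^n$ has a nonzero multiple killed by
$H_1$. Hence $Y^n$ vanishes in first degrees $\ge c$. The module
$X^n(B)/Y^n$ has finitely many associated primes, and none contains $H_1$.
Take $\ell$ outside these primes for all $n$. Then multiplication by $\ell$
in the first factor is injective on $X^n(B)$ in first degrees $\ge c$. By
symmetry the same is true in every factor, and we compose these maps.
\end{proof}

\begin{prop}\label{dichotomy}
If $z$ is skew-pure, then $\Delta_r=0$ for all large $r$. Otherwise
$\Delta_r\ne0$ for all large $r$.
\end{prop}
\begin{proof}
Apply Lemma \ref{injective} to $N$. For the linear forms $\ell$ allowed
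there, the sets $\Omega_\ell=\{\ell\ne0\}^n$ are affine and
$\mathfrak S_n$-invariant, and they cover $\PP^{\times n}$. The skew
sections in the kernel of \eqref{pure} form a coherent sheaf on
$\PP^{\times n}/\mathfrak S_n$. It vanishes exactly when there are no such
nonzero sections over any $\Omega_\ell$.

The sections of $\La\CC\otimes\BB^{\boxtimes n}$ over $\Omega_\ell$ are the
direct limit of the spaces $X^n(B)_{(r,\dots,r)}$ along
$\ell^{\otimes n}$. So the skew sections in the kernel, summed over $n$,
form $\varinjlim\Delta_r$. The maps $\Delta_r\to\Delta_{r+1}$ are injective
for $r\ge c$. Hence the limit is zero if and only if $\Delta_r=0$ for all
$r\ge c$. If it is nonzero, then $\Delta_r\neq0$ for all large $r$.
\end{proof}

This argument applies to any inclusion of finitely generated graded
modules. It remains to make the threshold independent of $z$.

\begin{lemma}\label{family}
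Fix finitely generated graded free $S$-modules $P=P'\oplus P''$, $P_1'$ and
$P_1''$. For maps $\phi:P_1'\to P'$ and $\psi:P_1''\to P$ of degree zero,
put $N=P'/\im\phi$ and $F=P/(\im\phi+\im\psi)$. Define $\Delta_r$ using the
natural map $N\to F$. As $(\phi,\psi)$ varies, only finitely many sequences
$(\dim\Delta_r)_r$ occur.
\end{lemma}
\begin{proof}
The pairs $(\phi,\psi)$ form a finite-dimensional affine space. Let $Z$ be
an irreducible closed subvariety, and form $N$ and $F$ over $R=\C[Z]$.
Apply Lemma \ref{higman} to the relations of $\bigoplus X^n(N)$, and to
those of $\bigoplus X^n(F)$. After inverting one $f\ne0$, all homogeneous
components of $X^n(N)$, of $X^n(F)$ and of the cokernel of
$X^n(N)\to X^n(F)$ are free, for all $n$.

Taking skew parts, we see that $A_r(N)$, $A_r(F)$ and the cokernel of the
map between them are finitely generated projective $R_f$-modules, for every
$r$. All three commute with specialization to a point of $Z$, and their
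dimensions determine $\dim\Delta_r$. So the whole sequence is constant on
$\{f\neq0\}\subset Z$. Noetherian induction finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(b).}
Minimal presentations of $N$ and $F/N$ combine to a presentation as in
Lemma \ref{family}. By Lemma \ref{betti}, finitely many choices of the free
modules suffice for all $z$, and they depend only on the data named in the
theorem. The inclusions $N\subset F$ with such presentations give finitely
many sequences $(\dim\Delta_r)_r$. By Proposition \ref{dichotomy} each
sequence is eventually zero or eventually nonzero. Choose $r_o\ge d$ beyond
all the thresholds. For $r\ge r_o$ we then have $\Delta_{r+1}=0$ exactly at
the skew-pure points. Now use \eqref{difference}. \qed

\section{Skew-pure points and the proof of Theorem \ref{explicit}.}
\label{sec-pure}
\noindent{\bf Proof of Theorem \ref{explicit}.}
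(a) Local retractions of $\FF$ onto $\NN$ give local retractions of
\eqref{pure}. This settles the case of a local direct summand.

Now let $\NN$ be locally free. The associated points of the source of
\eqref{pure} are then associated points of $\La\CC$. This sheaf is
equivariant under the connected group $GL(H)$. So the closure of each of
its associated points is invariant, and it projects onto every factor
$\PP$. Let $\Omega\subset\PP$ be a dense open set on which $\FF/\NN$ is
locally free. Then $\Omega^n$ contains all the associated points, and
\eqref{pure} is locally split over $\Omega^n$. Hence its kernel is zero.

(b) Any $n$ points of $\PP$ lie in a common affine chart. Let
$\tau_j\in\C^{k-1}$ be the coordinates of the $j$-th point. On the product
of these charts, $\CC$ is the quotient of $\OO^{k-1}$ by the sections
$\tau_j-\tau_1$. So $\La^k\CC=0$, and $\La^{k-1}\CC$ is a line bundle on the
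small diagonal, with trivial action of $\mathfrak S_n$. On skew sections,
the component of \eqref{pure} that involves $\La^{k-1}\CC$ is therefore
$\La^n\NN\to\La^n\FF$, twisted by a line bundle. This proves the necessity.

The component that involves $\La^0\CC$ is an external product of
injections, so it is injective. For $k\le2$ there are no other components.
For $k=3$ see Example \ref{ex-collinear}.

(c) Here $\FF$ is free. If $\NN$ has rank $m$ and is not locally free, then
one of its fibres has dimension greater than $m$. So $\La^{m+1}\NN$ is a
nonzero torsion sheaf, and it maps to zero in $\La^{m+1}\FF$. Now apply (a)
and (b). \qed

\medskip\noindent{\bf Proof of Corollary \ref{jets}.}
For $k\le2$ the space $\PP$ is a point or a line, so every subsheaf of a
free sheaf is locally free.

In the second case $\dim(F/N)_r=\rank D_r-\rank D_{r-1}$ is eventually a
nonzero polynomial of degree at most $k-3$. So the support of $\FF/\NN$ is
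nonempty and has codimension at least two. If $\NN$ were locally free, this
support would be the zero set of the determinant of $\NN\to\FF$, which is a
hypersurface or empty. Hence $\NN$ is not locally free. \qed

\begin{ex}\label{ex-collinear}
Consider functions $u,v,w$ of $x_1,x_2,x_3$ with
$$u_2=0,\qquad v_1=v_3=0,\qquad w_1=w_2,\quad w_3=0,$$
under $u\mapsto u+f(x_1)$. Then
$F=S/(e_2)\oplus S/(e_1,e_3)\oplus S/(e_1-e_2,e_3)$. In positive degrees
$N$ is obtained by multiplying the first summand by $e_3$. The three
summands have disjoint supports, so $\La^2\NN=0$ and $\La\NN\to\La\FF$ is
injective.

Let $I=(1,\dots,1)$ have length $r-1$ and $J=(2,\dots,2)$ have length $r$.
The ideal $\II^{(r)}$ contains
$$dx_2\wedge dv_J,\qquad(dx_1+dx_2)\wedge dw_J,\qquad
dx_1\wedge du_{I1}+dx_3\wedge du_{I3}.$$
Hence it contains $dx_1\wedge dv_J\wedge dw_J$, and the reduced ideal
contains $dx_3\wedge du_{I3}\wedge dv_J\wedge dw_J$. This form is nonzero
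on the span of $d/dx_3$, $\partial/\partial u_{I3}$,
$\partial/\partial v_J$, $\partial/\partial w_J$, on which $\JJ^{(r)}$
vanishes. So $\Delta_r\ne0$ for all $r\ge2$, and no point is skew-pure. The
failure comes from three distinct collinear points of $\PP$, namely $dx_1$,
$dx_2$ and $dx_1+dx_2$. This is why the general criterion involves products
of $\PP$.
\end{ex}

\section{Bounds on the order and the proof of Theorem \ref{order}.}
\label{sec-order}
Let $\mathbb G$ be the Grassmannian of $q$-planes $K\subset H$. Let
$\mathcal R$ and $\mathcal L$ be the bundles with fibres $H/K$ and
$\La^qK^*$. We use the following classical fact.

\smallskip\noindent$(*)$ \emph{The bundle
$\mathcal L\otimes\mathcal R^{\otimes m}$ has no higher cohomology. Its
space of sections is the quotient of $\La^qH^*\otimes H^{\otimes m}$ by the
tensors $\sum_ie^i\wedge\omega\otimes h_1\otimes\dots\otimes e_i\otimes\dots
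\otimes h_m$, where $e_i$ may stand in any of the $m$ places.}
\smallskip

Indeed, the quotient is dual to a space of traceless tensors. By Weyl's
decomposition \cite{Ko} it is the sum, over partitions $\lambda$ of $m$
with at most $k-q$ parts, of the irreducible $GL(H)$-module of highest
weight $(\lambda_1,\dots,\lambda_{k-q},-1,\dots,-1)$ tensored with the
Specht module of $\lambda$. Bott's theorem \cite{Bo} gives the vanishing
and the same decomposition of the space of sections. The natural map is
nonzero on each summand, since its image generates the bundle.

\begin{lemma}\label{generic}
Suppose that $\BB$ is locally free, and that all generators in the minimal
free resolution $P_\bullet$ of $B$ have degree less than $r$. Let
$\alpha\in A_r(B)$ have degree $q$ in $H^*$ and degree $n\ge1$ in $B_r$. If
its image in $\La^qK^*\otimes\La^n(B/KB)_r$ vanishes for generic
$K\in\mathbb G$, then $\alpha=0$. Moreover, for $q<k$ we have
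$(B/KB)_r=H^0(\PP_K,\BB(r)|_{\PP_K})$, where $\PP_K\subset\PP$ is the zero
set of $K$.
\end{lemma}
\begin{proof}
The image is well defined: in a basis adapted to $K$, every term of
$\delta b$ maps to zero. For $q=k$ we have $\alpha=0$ because
$B_r=HB_{r-1}$. Let $q<k$.

The sheaf resolution of $\BB(r)$ is locally split, so it stays exact on
$\PP_K$. Its terms are sums of line bundles of positive degree, which have
no higher cohomology. Taking sections, we find that
$(P_\bullet/KP_\bullet)_r$ is a resolution of $H^0(\PP_K,\BB(r)|_{\PP_K})$.
This space therefore equals $(B/KB)_r$.

As $K$ varies, these spaces form a vector bundle $\mathcal V$ on
$\mathbb G$, with a finite resolution by sums of symmetric powers of
$\mathcal R$. The $n$-th tensor power of this resolution, twisted by
$\mathcal L$, resolves $\mathcal L\otimes\mathcal V^{\otimes n}$. By $(*)$
its terms have no higher cohomology. So
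$H^0(\mathcal L\otimes\mathcal V^{\otimes n})$ is the cokernel of the map
between the sections of the terms of homological degrees one and zero.

The construction $X^n$ makes sense for $n$ different modules and is right
exact in each. By $(*)$, the cokernel just described is the component of
$X^n(B)_{(r,\dots,r)}$ of degree $q$ in $H^*$. So $\alpha$ is identified
with a section of a vector bundle that vanishes generically, and
$\alpha=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{order}.}
(a) Here $N_r=F_r$ for $r>t$. Let $r\ge t+1$. By \eqref{split} and
\eqref{barsplit}, the ideals $\II^{(r)}$ and $\ba{\II^{(r)}}$ are the same
modulo their 1-forms. So $\p'$ is an affine bijection of each fibre of
$\pi$ onto a fibre of $\bar V^{(1)}$. As in section \ref{sec-a}, it follows
that $\p'$ is an orbit map and that \eqref{difference} holds. Finally
$A_{r+1}(N)=A_{r+1}(F)$, so $\Delta_{r+1}=0$.

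For the translations of $\R^3$ acting on surfaces we have $t=1$. The
reduced ideal of order two has nonzero 2-forms and no 1-forms
\cite[Example 2.5]{It}. So \eqref{commute} fails for $r=t$.

(b) By section \ref{sec-a} and Theorem \ref{explicit}(c), it suffices to
show for $r\ge d$ that $\Delta_r=0$ if and only if $\NN$ is locally free.

Let $\NN$ be locally free. For generic $K\neq H$ the map $\NN\to\FF$ is
injective on the fibres over a dense subset of $\PP_K$. Hence
$(N/KN)_r\to(F/KF)_r$ is injective. For $K=H$ its source is zero. Lemma
\ref{generic} now gives $\Delta_r=0$.

Otherwise some fibre of $\NN$, say at $\xi$, has dimension at least
$n=\rank\NN+1$. Let $K=\ker\xi$. Since $N$ is presented in degrees less
than $r$, the space $(N/KN)_r$ is the fibre of $\NN(r)$ at $\xi$. Choose
$b_1,\dots,b_n\in N_r$ independent in it, and $\omega\in\La^{k-1}H^*$
nonzero on $K$. Then $\omega\wedge b_1\wedge\dots\wedge b_n\ne0$ in
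$A_r(N)$. As sections of the free sheaf $\FF(r)$, the $b_j$ are dependent
generically, hence everywhere. By Lemma \ref{generic}, applied to $F$, this
form vanishes in $A_r(F)$. \qed

\section{Reconstructing solutions.}
The additional forms in $\Delta_r$ do not affect the solutions, as we saw in
section \ref{sec-a}. Here solutions are always required to satisfy the
independence condition. Let $r\ge d$, and let $\p_m$, $m\ge r$, be the
orbit maps obtained from $\p=\p_r$ by repeated use of Theorem
\ref{main}(a). The classical method of automorphic systems (see \cite{TV})
gives the following.

\begin{prop}
Let $\EE$ and $\p$ be real-analytic. Every germ of an analytic solution of
the reduced system is the image of a germ of an analytic solution of $\EE$.
Two such germs have the same image if and only if, for every $m\ge r$,
their $m$-jets at the base points lie in the same fibre of $\p_m$.
\end{prop}
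\begin{proof}
Let $\bar\Sigma_m$ be the successive lifts of a reduced solution, and put
$R_m=\p_m^{-1}(\bar\Sigma_m)$. For $a\in M_{m+1}$ over $R_m$, we have
$L(a)\subset TR_m$ exactly when $\p_{m+1}(a)\in\bar\Sigma_{m+1}$. So
$R_{m+1}$ is the prolongation of $R_m$. By section \ref{sec-a} it is an
affine bundle over $R_m$. Thus $R_r$ is an analytic formally integrable
system, and it has an analytic solution through each point \cite{Go}.

The value of $\p_m$ on the $m$-jet of a solution is the $(m-r)$-jet of its
image. The second claim follows, since an analytic germ is determined by
its jets.
\end{proof}

So the reduced solutions classify solutions up to equivalence of all finite
jets. For an infinite-dimensional group this is weaker than equivalence,
even when \eqref{commute} holds. The example uses Kovalevskaya's divergent
solution of the heat equation.

\begin{ex}
Consider curves $u=h(x)$, $y=\mathrm{const}$ in $\R^3$. Let $\GG$ consist
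of the maps $u\mapsto u+f(x,y)$, where $f$ is analytic and $f_y=f_{xx}$.
Polynomial $f$ already act transitively on the jets of $h$ of each order.
So the main assumptions hold with $t=0$, and the reduced system is
$(\R^2,\langle dy\rangle)$ in every order.

The germs at $x=y=0$ of $u=h(x)$ and $u=h(x)+x^m/(1-x)$ have the same
image. An equivalence between them would have $f(x,0)=x^m/(1-x)$. Then
$\partial_y^jf(0,0)=(2j)!$ for $2j\ge m$, which is impossible for analytic
$f$. The base point, $h$ and $m$ are arbitrary. So the correspondence of
\cite[Theorem 2]{It} is not injective over any nonempty open set of jets.
\end{ex}

\begin{thebibliography}{99}
\bibitem{AF} I.~M. Anderson, M.~E. Fels, \emph{Exterior differential
systems with symmetry}, Acta Appl. Math. 87 (2005), 3--31.
\bibitem{Bo} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66
(1957), 203--248.
\bibitem{BCG} R.~Bryant, S.-S. Chern, R.~Gardner, H.~Goldschmidt,
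P.~Griffiths, \emph{Exterior Differential Systems}, Springer, 1991.
\bibitem{Co} D.~E. Cohen, \emph{On the laws of a metabelian variety},
J. Algebra 5 (1967), 267--273.
\bibitem{DEF} J.~Draisma, R.~Eggermont, A.~Farooq, \emph{Components of
symmetric wide-matrix varieties}, J. Reine Angew. Math. 793 (2022),
143--184.
\bibitem{Go} H.~Goldschmidt, \emph{Integrability criteria for systems of
nonlinear partial differential equations}, J. Differential Geom. 1 (1967),
269--307.
\bibitem{Hi} G.~Higman, \emph{Ordering by divisibility in abstract
algebras}, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem{HS} C.~Hillar, S.~Sullivant, \emph{Finite Gr\"obner bases in
infinite dimensional polynomial rings and applications}, Adv. Math. 229
(2012), 1--25.
\bibitem{Hu} H.~Hulett, \emph{A generalization of Macaulay's theorem},
Comm. Algebra 23 (1995), 1249--1263.
\bibitem{It} V.~Itskov, \emph{Orbit reduction of exterior differential
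systems, and group-invariant variational problems}, arXiv:math/0011085.
\bibitem{Ko} K.~Koike, \emph{On the decomposition of tensor products of the
representations of the classical groups: by means of the universal
characters}, Adv. Math. 74 (1989), 57--86.
\bibitem{KL} B.~Kruglikov, V.~Lychagin, \emph{Global Lie--Tresse theorem},
Selecta Math. 22 (2016), 1357--1411.
\bibitem{Ku} A.~Kumpera, \emph{Invariants diff\'erentiels d'un pseudogroupe
de Lie I, II}, J. Differential Geom. 10 (1975), 289--416.
\bibitem{OP} P.~J. Olver, J.~Pohjanpelto, \emph{Differential invariant
algebras of Lie pseudo-groups}, Adv. Math. 222 (2009), 1746--1792.
\bibitem{Pa} K.~Pardue, \emph{Deformation classes of graded modules and
maximal Betti numbers}, Illinois J. Math. 40 (1996), 564--585.
\bibitem{Po} J.~Pohjanpelto, \emph{Reduction of exterior differential
systems with infinite dimensional symmetry groups}, BIT 48 (2008),
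337--355.
\bibitem{SS} S.~Sam, A.~Snowden, \emph{Gr\"obner methods for
representations of combinatorial categories}, J. Amer. Math. Soc. 30
(2017), 159--203.
\bibitem{TV} R.~Thompson, F.~Valiquette, \emph{Group foliation of
differential equations using moving frames}, Forum Math. Sigma 3 (2015),
e22.
\end{thebibliography}
\end{document}
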